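\documentclass[aps,preprint,amsmath,amssymb,amsfonts,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Kolmogorov Scaling in a Random Geometry: KPZ Exponents and the Energy Flux in General Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eling and Oz proposed that the anomalous exponents of incompressible turbulence are Kolmogorov's exponents dressed by a random geometry, and obtained a KPZ formula with a parameter $\gamma(d)$. We determine what such a dressing can do when the geometry is a random metric. For every dimension $d\ge2$ and every $\gamma$ we construct a homogeneous, isotropic, incompressible field that obeys Kolmogorov scaling in a random metric and has the KPZ exponents at all orders. We then prove that such a field cannot sustain an energy flux, whatever the law of the metric. If the absolute third moment is $O(r)$, the four-fifths law forces $\xi_n=n/3$ for $0<n\le3$, and hence $\gamma(d)=0$. On a finite inertial range $\eta<r<L$ with $\gamma>0$, the flux is at most of order $(\log L/\eta)^{-1/18}$, and there are examples with flux of order $(\log L/\eta)^{-1}$. The same estimate gives an energy conservation theorem for Euler flows at Onsager's critical regularity.
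\end{abstract}

\maketitle

Turbulent flows transport energy across scales at a constant mean rate, and they do so intermittently, in a small fraction of the volume \cite{Frisch}. A theory of the inertial range has to produce both features together. This paper asks whether a random geometry can do so.

We consider statistically homogeneous incompressible velocity fields in $d\ge2$ space dimensions. The inertial range is $\eta\ll r\ll L$, and we set $L=1$. With $\delta_zv(x)=v(x+z)-v(x)$, the signed and absolute structure functions are
\begin{equation}
S_n(r)=\int\av{(e\cdot\delta_{re}v)^n}de,\qquad \bar S_n(r)=\int\av{|\delta_{re}v|^n}de\sim r^{\xi_n},
\end{equation}
where $de$ is the uniform probability measure on the unit sphere. A constant energy flux $\epsilon$ is expressed by the four-fifths law
\begin{equation}
S_3(r)=-\frac{12}{d(d+2)}\,\epsilon r .
\label{45}
\end{equation}

Kolmogorov's 1941 theory \cite{K41} gives $\xi_n=n/3$. The lognormal model \cite{K62} and its successors correct this by multiplying the increments by a fluctuating dissipation rate. Eling and Oz \cite{EO} proposed instead to evaluate Kolmogorov scaling in a lognormal random geometry, which changes the notion of distance. By the Knizhnik-Polyakov-Zamolodchikov (KPZ) relation \cite{KPZ} they arrived at
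\begin{equation}
\xi_n-\frac n3=\gamma^2(d)\,\xi_n(1-\xi_n).
\label{KPZ}
\end{equation}
They fitted three-dimensional data with $\gamma^2\approx0.16$, and left open the origin of the geometry and the value of $\gamma(d)$. Oz later interpreted the geometry as a metric dressed by a dilaton \cite{Oz}. The KPZ relation is a theorem for random measures \cite{DS,BS,RV}, but those results do not involve a velocity field. The rigorous multifractal velocity models of \cite{Robert,CGRV} use a random measure as a multiplier and leave distances unchanged. We know of no earlier proof or disproof that a change of distance can account for intermittency.

We give the proposal the following meaning. There is a random geometry $\G$, with distance function $D$, in which the velocity has no anomaly:
\begin{equation}
\av{|v(x)-v(y)|^n}_\G\asymp D(x,y)^{n/3},\qquad n>0.
\label{dress}
\end{equation}
Here $\av{\cdot}_\G$ is the average at fixed geometry, and $\asymp$ means equality up to constant factors. We first show that (\ref{KPZ}) is realized in this way, at all orders, for every $d$ and $\gamma$. Our main result is that, for every random metric, the dressing (\ref{dress}), the four-fifths law and the bound $\bar S_3(r)\le Cr$ imply
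\begin{equation}
\bar S_n(r)\asymp r^{n/3}\qquad(0<n\le3,\ r\to0).
\label{main}
\end{equation}
Within the metric dressing, therefore, $\gamma(d)=0$ in every dimension. We also bound the flux at finite Reynolds number, and show that a logarithmic violation of $\bar S_3\le Cr$ is enough to restore it.

The reason is geometric. Short paths go around regions where a metric is large, unless these regions form sheets. A metric with $\av D=O(r)$ can therefore concentrate only on sheets. There the velocity is locally a shear flow, which transfers no energy.

The first half of this picture is a relative of Alberti's rank-one theorem \cite{Alberti} for maps of bounded variation (BV). We need a quantitative form for maps into an arbitrary metric space, in the sense of \cite{Ambrosio}, and we prove it here. The heat-flow step in that proof uses the same mechanism as the work of Gennaioli and Rindler \cite{GR,DGPR} on measures satisfying a linear differential constraint. The second half extends energy conservation for vortex sheets \cite{Shvydkoy,DIN} and for bounded BV flows \cite{DI,Inversi}.

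Section I contains the construction, the main inequality and its consequences for the exponents. Section II treats Burgers-like fields and weak Euler solutions. Section III proves the main inequality, and Section IV discusses the scope of the results.

\section{Exact Results for the Scaling Exponents}

\subsection{Dressing by a Random Metric}

A \emph{dressed field} is a random geometry $\G$ together with a measurable random velocity field $v$ on $\mathbb R^d$. Their joint law is translation invariant, and $\nabla\cdot v=0$ in the sense of distributions. The geometry determines, covariantly under translations, a finite measurable function $D(x,y)\ge0$ that is symmetric, vanishes for $x=y$ and obeys the triangle inequality. We call $D$ a metric, although distinct points may be at distance zero. The conditional law of $v$ may depend on $\G$ in any way, and $\G$ may even determine $v$.

Our bounds on the flux use only two hypotheses, for all $x,y$:
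\begin{equation}
\av{|v(x)-v(y)|^3}_\G\le D(x,y),\qquad \av{D(x,y)}\le|x-y| .
\label{H}
\end{equation}
Constant factors in either can be absorbed by rescaling $D$ and $v$. For an isotropic field obeying (\ref{dress}), the second hypothesis is the statement $\bar S_3\le Cr$. Constants $C$ and $c$ may change from line to line.

\subsection{A Realization of the KPZ Formula}

For $q>0$ let $\xi(q)$ be the positive root of $\gamma^2\xi^2+(1-\gamma^2)\xi=q$, so that (\ref{KPZ}) reads $\xi_n=\xi(n/3)$. This function is increasing, with $\xi(1)=1$ and $\xi'(1)=1/(1+\gamma^2)$.

\begin{theorem}
For every $d\ge2$ and $\gamma\ge0$ there is an isotropic dressed field that obeys (\ref{dress}) and
\begin{equation}
\av{D(0,z)^q}\asymp\min(1,|z|)^{\xi(q)}\qquad\text{for all }q>0.
\label{Dmom}
\end{equation}
In particular $\bar S_n(r)\asymp r^{\xi_n}$ for $r\le1$ and all $n>0$, with $\xi_n$ given by (\ref{KPZ}).
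\end{theorem}

\begin{proof}
The lognormal geometry enters through a first passage time, as in \cite{DS}. Let $\mathcal B_s=(1-\gamma^2)s+\sqrt2\,\gamma\, b_s$, with $b_s$ a standard Brownian motion. One may read $e^{-\mathcal B_s}$ as the physical length of a segment of undressed length $e^{-s}$. Let $\tau_a\in[0,\infty]$ be the time at which $\mathcal B$ first reaches $a\ge0$. The martingale $\exp(\xi(q)\mathcal B_s-qs)$ is bounded up to $\tau_a$, so
\begin{equation}
\av{e^{-q\tau_a}}=e^{-a\xi(q)}.
\label{passage}
\end{equation}
Thus $W=e^{-\tau_{\log2}}$ satisfies $0\le W\le1$, $\av{W^q}=2^{-\xi(q)}$ and $\av W=1/2$.

Attach independent copies of $W$ to the proper dyadic subintervals of $[0,1]$, and let $\mu$ be the resulting multiplicative cascade, with total mass $M$. The mass of a dyadic interval of length $2^{-k}$ is a product of $k$ weights and an independent copy of $M$. By the Kahane-Peyri\`ere theorem \cite{KP}, $\av M=1$ if $\av{W\log W}<0$, and then $\av{M^q}<\infty$ for each $q>1$ with $2\av{W^q}<1$. These conditions hold for all $q>1$. There are no atoms, since the mean sum of the squared masses at level $k$ tends to zero.

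Extend $\mu$ periodically, and let $F$ be its primitive with $F(0)=0$. An interval of length $s\le1$ contains a dyadic interval of length at least $s/4$, and is covered by two of length at most $2s$. Its mass $\Delta$ therefore satisfies, uniformly in its position,
\begin{equation}
\av{\min(1,\Delta)^q}\asymp\av{\Delta^q}\asymp s^{\xi(q)},\qquad\av\Delta=s.
\label{casc}
\end{equation}

We now superpose shear layers. Let $G$ be an independent centered Gaussian process with covariance $\exp(-|s-s'|^{2/3})$, and put
\[
u=G\circ F+f,\qquad f(s)=\min\big(1,F(s),F(1)-F(s)\big)\quad(0\le s\le1),
\]
with $f$ extended periodically. The first term is a Gaussian process in multifractal time \cite{MFC}. The second will be needed only in Section I\,E. Its increments are bounded by $\min(1,\Delta)$. The mean $\bar f(s)=\av{f(s)}=\av{u(s)}$ is continuous and even, with $\bar f(0)=0<\bar f(1/2)$. Hence there is an integer $l\ge1$ for which the real number $\beta=\int_0^1\bar f(s)e^{2\pi ils}ds$ is nonzero.

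In the first coordinate plane take $k_1=(3,0)$, $k_2=(0,4)$, $k_3=(-3,-4)$, and let $a_j$ be $k_j$ rotated by $\pi/2$. Let $k_4,\dots,k_{d+1}$ be the remaining coordinate vectors, with any unit vectors $a_j\perp k_j$. Draw phases $\phi_j\in[0,1)$ with joint density $1+\sin2\pi l(\phi_1+\phi_2+\phi_3)$. With independent copies $(F_j,u_j)$ of $(F,u)$, define
\begin{align}
v(x)&=\sum_j a_j\,u_j(k_j\cdot x+\phi_j),\nonumber\\
D(x,y)&=\sum_j\min\big(1,|F_j(k_j\cdot x+\phi_j)-F_j(k_j\cdot y+\phi_j)|\big).
\label{model}
\end{align}
Finally apply one uniformly random orthogonal transformation to all the $k_j$ and $a_j$. The geometry $\G$ consists of everything except the Gaussian processes.

The field is isotropic and divergence free. It is homogeneous because $k_1+k_2+k_3=0$. Since the $k_j$ span $\mathbb R^d$, (\ref{casc}) gives (\ref{Dmom}). At fixed $\G$, the increment $v(x)-v(y)$ is a Gaussian vector with total variance $\asymp D^{2/3}$ and mean of size at most $CD\le CD^{1/3}$. This gives (\ref{dress}).
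\end{proof}

The construction includes the phase $\gamma>1$. There $W=0$ with positive probability, and $\xi_n\to1-\gamma^{-2}$ as $n\to0$.

\subsection{The Constraint from the Energy Flux}

Let $T(u,e)$ be either $(u\cdot e)^3$ or $|u|^2\,u\cdot e$. The local energy flux at scale $r$ is, up to a constant,
\begin{equation}
\Pi_r(x)=\frac1r\int T\big(\delta_{re}v(x),e\big)\,de .
\end{equation}
For the first choice of $T$ we have $\av{\Pi_r}=S_3(r)/r$. Define
\begin{equation}
Y_r=\av{|\Pi_r|}_\G,\qquad X_r(e)=\frac1r\av{|\delta_{re}v|^3}_\G,\qquad X_r^\Lambda=\int\min\big(X_r(e),\Lambda\big)\,de ,
\end{equation}
and the tail function
\[
\Theta_R(\lambda)=\sup_{|z|=R}\av{\big(D(0,z)/R-\lambda\big)_+}.
\]
Clearly $Y_r\le\int X_r(e)\,de$. Our main inequality, proved in Section III, says that the very large values of $X_r$ can be dropped from this bound.

\begin{proposition}
Assume (\ref{H}). There is a constant $C$ depending only on $d$, and a nonincreasing function $m:(0,\infty)\to[0,C]$ depending on the law of $D$, with the following property. For $0<\theta\le\frac12$, $R\ge2r$, $\Lambda_2\ge3\Lambda_1>0$ and $\Lambda=C\theta^{-d}\Lambda_2$,
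\begin{align}
\av{(Y_r-X_r^\Lambda)_+}&\le C\theta^{1/3}+C\mathcal E^{1/6},\label{master}\\
\mathcal E&=\Big(\log\frac{\Lambda_2}{\Lambda_1}\Big)^{-1/2}+\Theta_R(\Lambda_1/C)+m(\theta^2r^2)-m(R^2).\label{calE}
\end{align}
\end{proposition}

\begin{theorem}
Let a dressed field satisfy (\ref{H}). For every $\varepsilon>0$ there are $\Lambda<\infty$ and $r_0>0$ such that
\begin{equation}
\av{(Y_r-X_r^\Lambda)_+}\le\varepsilon\qquad\text{for all }r\le r_0.
\label{UI}
\end{equation}
Thus $Y_r$ is uniformly integrable as $r\to0$. If $X_r(e)\to0$ in probability for every $e$, then $\av{|\Pi_r|}\to0$ and $S_3(r)=o(r)$.
\end{theorem}

\begin{proof}
We have $m(\theta^2r^2)-m(R^2)\le m(0+)-m(R^2)$, which tends to zero with $R$. By (\ref{H}) and the triangle inequality, $z\mapsto D(0,z)$ is continuous in mean. The sphere is compact, so $\Theta_R(\lambda)\to0$ as $\lambda\to\infty$ at fixed $R$. Choose $\theta$ and $R$ small, then $\Lambda_1$ large, then $\Lambda_2$ large, and set $r_0=R/2$. This gives (\ref{UI}). The remaining assertions follow from $X_r^\Lambda\le\Lambda$ and bounded convergence.
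\end{proof}

\subsection{The Energy Spectrum}

Suppose that an isotropic field obeys (\ref{dress}) and $\bar S_3\le Cr$, and that (\ref{45}) holds asymptotically as $r\to0$ with $\epsilon\ne0$. Since $|S_3|/r\le\av{Y_r}$, (\ref{UI}) with a small $\varepsilon$ gives $\langle X_r^\Lambda\rangle\ge c>0$ for all small $r$. For $0<q\le1$ we have $\min(X,\Lambda)\le\Lambda^{1-q}X^q$. Together with Jensen's inequality and (\ref{H}), this yields
\begin{equation}
c\Lambda^{q-1}\le\av{\big(D(0,re)/r\big)^q}\le1 .
\end{equation}
Taking $q=n/3$ proves (\ref{main}).

In particular $\bar S_2(r)\asymp r^{2/3}$, which is the real-space form of the uncorrected $k^{-5/3}$ spectrum. Formula (\ref{KPZ}) gives $\xi_2>2/3$ for every $\gamma>0$, so $\gamma(d)=0$. Lognormality was not used. The conclusion applies equally to the generalized KPZ relation considered in \cite{EO}, and to any other formula with $\xi_2>2/3$.

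\subsection{Finite Reynolds Number}

A real inertial range is finite. Let $K=\log(1/\eta)$, which in Kolmogorov's theory is proportional to the logarithm of the Reynolds number. The constants below do not depend on $\eta$.

\begin{theorem}
(i) Let $\xi$ be any $C^2$ function on $[\frac12,\frac32]$ with $\xi(1)=1$ and $\xi'(1)<1$. Assume (\ref{H}), and $\av{D(0,z)^q}\le C_1|z|^{\xi(q)}$ for $\eta\le|z|\le1$ and $q\in[\frac12,\frac32]$. Then for large $K$
\begin{equation}
\frac1K\int_\eta^1\frac{|S_3(r)|}{r}\,\frac{dr}r\le\frac{C(d,\xi,C_1)}{K^{1/18}}.
\label{rate}
\end{equation}
(ii) For every $d\ge2$ and $\gamma>0$ there are isotropic dressed fields, indexed by $\eta$, that satisfy (\ref{dress}), (\ref{H}) and (\ref{Dmom}) uniformly in $\eta$, and for which
\begin{equation}
S_3(r)=-\frac{c\,r}K\big(1+O(1/K)\big),\qquad\eta\le r\le1/K,
\label{example}
\end{equation}
with a constant $c>0$.
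\end{theorem}

\begin{proof}[Proof of (i)]
Put $\omega=1-\xi'(1)>0$ and $s=K^{-1/2}$. Taylor's formula gives $\xi(1\pm s)\ge1\pm(1-\omega)s-C/K$. Hence
\begin{equation}
\av{\big(D(0,z)/|z|\big)^{1\pm s}}\le C|z|^{\mp\omega s},\qquad\eta\le|z|\le1.
\label{chernoff}
\end{equation}
Let $k=K^{2/3}$. For $\eta\le r\le e^{-k}$ apply the Proposition with
\[
\theta=1/K,\qquad R=e^kr,\qquad\Lambda_1=R^{-\omega}e^{\omega k/4},\qquad\Lambda_2=R^{-\omega}e^{\omega k/2}=r^{-\omega}e^{-\omega k/2}.
\]
Use $(x-\lambda)_+\le\lambda^{-s}x^{1+s}$ and $\min(x,\lambda)\le\lambda^sx^{1-s}$ in (\ref{chernoff}). Both $\Theta_R(\Lambda_1/C)$ and $\langle X_r^\Lambda\rangle$ are then at most $C\exp(-\omega K^{1/6}/4)$. Therefore
\[
\frac{|S_3(r)|}r\le C\Big(K^{-1/3}+m(r^2/K^2)-m(e^{2k}r^2)\Big)^{1/6}.
\]
Because $m$ is monotone and bounded, the integral of the difference of the two $m$ terms against $dr/r$ is at most $C(k+\log K)$. Jensen's inequality gives (\ref{rate}) for this range of $r$. The range $e^{-k}\le r\le1$ contributes at most $k/K$, since $|S_3|\le r$.
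\end{proof}

\begin{proof}[Proof of (ii)]
We first compute the third moment $S_3^0$ of the field (\ref{model}). Expand the cube into products of three layers. A product of three factors from one layer $j$ is odd under the reflection of $e$ along $a_j$, and integrates to zero. Every other product contains an independent factor of mean zero, unless its layers are $1,2,3$.

For that product, averaging at fixed phases replaces $u_j$ by $\bar f$. We then use
\[
\int_0^1\big(\bar f(\phi+s)-\bar f(\phi)\big)e^{2\pi il\phi}d\phi=\beta\,(e^{-2\pi ils}-1),
\]
and the identity $\prod_j(e^{-i\vartheta_j}-1)=-2i\sum_j\sin\vartheta_j$, valid when $\vartheta_1+\vartheta_2+\vartheta_3=0$. With $c_j=k_j\cdot e$ and $Q=\prod_{j\le3}(a_j\cdot e)$, the result is
\begin{equation}
S_3^0(r)=-12\beta^3\int Q\sum_{j\le3}\sin(2\pi lrc_j)\,de=O\big(\min(r^3,1)\big).
\end{equation}
Since $c_1+c_2+c_3=0$,
\[
J:=\int_0^\infty S_3^0(r)\frac{dr}{r^2}=24\pi l\beta^3\int Q\sum_{j\le3}c_j\log|c_j|\,de .
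\]
For the term $j=1$, take axes along $k_1$ and $a_1$. The part of $Q$ that is even in $e_2$ is
\[
-(k_1\times k_2)\,\frac{|k_2|^2-|k_3|^2}{|k_1|}\,e_1e_2^2 .
\]
The other two terms follow by cyclic permutation, which preserves $k_1\times k_2=12$. The contributions of $\log|e_1|$ cancel in the sum, and $\int e_1^2e_2^2\,de=1/(d(d+2))$. Thus
\[
J=-\frac{288\pi l\beta^3}{d(d+2)}\sum_{\rm cyc}\big(|k_2|^2-|k_3|^2\big)\log|k_1|
=-\frac{288\pi l\beta^3}{d(d+2)}\log\frac{4^{16}}{3^9\,5^7}\ne0 .
\]
Replacing $v$ by $-v$ if necessary, we may assume $J<0$.

Now randomize the scale. With probability $\frac12$ set $\ell=1$, and otherwise draw $\log\ell$ uniformly from $[-2K,0]$. Let $V=e^{-\tau_{\log(1/\ell)}}$, using a new Brownian motion, so that $\av{V^q\,|\,\ell}=\ell^{\xi(q)}$ by (\ref{passage}). Include $\ell$ and $V$ in the geometry, and replace $D$ and $v$ by $VD(x/\ell,y/\ell)$ and $V^{1/3}v(x/\ell)$.

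This preserves (\ref{dress}). The $q$th moment of the new metric is $\asymp\langle\min(\ell,|z|)^{\xi(q)}\rangle$, which gives (\ref{Dmom}), and hence (\ref{H}) after a fixed rescaling. The new third moment is
\[
\av{\ell\,S_3^0(r/\ell)}=\frac12S_3^0(r)+\frac r{4K}\int_r^{r/\eta^2}S_3^0(s)\frac{ds}{s^2}.
\]
For $\eta\le r\le1/K$ this equals $\frac{Jr}{4K}(1+O(1/K))$.
\end{proof}

Multiplying $D$ by $K$ and $v$ by $K^{1/3}$ in part (ii) gives a flux of order one with the exponents (\ref{KPZ}). The price is that $\bar S_3/|S_3|$ grows like $K$. Part (i) shows that some price of this kind is unavoidable: if (\ref{45}) holds on a fixed fraction of the logarithmic range and $\bar S_3$ is proportional to $r$, this ratio is at least $cK^{1/18}$.

\section{Burgers and Euler Flows}

Incompressibility is essential in Theorem 2. Let $\hat n$ be a uniform unit vector, let $\phi$ and $U$ be uniform on $[0,1]$, and let $F$ be the cascade above with $\gamma>0$, all independent. Consider the potential flow with shocks
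\[
v(x)=\hat n\,\{F(\hat n\cdot x+\phi)+U\},
\]
where the braces denote the fractional part. Let $\Delta$ be the absolute increment of $F$, and take $D=\min(1,\Delta)$ and $\G=(\hat n,\phi,F)$. When $F$ increases by $\Delta\le1$, the fractional part changes by $\Delta$ with probability $1-\Delta$, and by $\Delta-1$ otherwise. So (\ref{H}) holds, and the mean cube of the change is $-\Delta+O(\Delta^2)$. By (\ref{casc}), $X_r\to0$ in probability, and yet
\[
S_3(r)=-\frac{3r}{d(d+2)}+o(r).
\]
A random metric can thus carry an intermittent flux in a compressible field.

Next let $v\in L^3(\mathbb T^d\times(0,1))$ be a weak solution of the incompressible Euler equations. The defect in its local energy balance is the distribution \cite{DR,Novack}
\begin{equation}
\mathcal D=\lim_{\ell\to0}\frac14\int\nabla\chi_\ell(z)\cdot\delta_zv\,|\delta_zv|^2\,dz,
\label{DR}
\end{equation}
where $\chi_\ell$ is a radial mollifier supported in $|z|\le\ell$. Suppose that there is a measurable family of metrics $D_t$ on the torus with
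\begin{equation}
|v(x,t)-v(y,t)|^3\le D_t(x,y),\qquad\iint D_t(x,x+z)\,dx\,dt\le C|z| .
\label{class}
\end{equation}
\emph{Then $\mathcal D$ is an integrable function. If moreover $|\delta_{re}v|^3/r\to0$ in measure for each $e$, then $\mathcal D=0$.}

To prove this, take for $\G$ a uniformly random time and translation. We obtain a dressed field with $Y_r=|\Pi_r|$. The integral in (\ref{DR}) is a superposition of the $\Pi_r$ with $r\le\ell$, with bounded total weight. By Theorem 2 it is uniformly integrable as $\ell\to0$, so its limit lies in $L^1$ by the Dunford-Pettis theorem. Under the additional hypothesis it tends to zero in $L^1$.

The class (\ref{class}) lies in the critical space $L^3_tB^{1/3}_{3,\infty}$, and the classical conservation criteria \cite{CCFS} do not cover it. For $v\in L^\infty\cap L^1_tBV_x$ one may take $D_t=4\|v\|_\infty^2|v(x,t)-v(y,t)|$, which recovers the periodic case of the theorem of De Rosa and Inversi \cite{DI}. The class also contains every solution $v=V_t\circ F_t$ with $V_t$ uniformly $\frac13$-H\"older and $F\in L^1_tBV_x$, and such $v$ need not have bounded variation. Their dissipation has no singular part. It vanishes altogether when $\nabla F_t$ is purely singular, because then $\delta_{re}F/r\to0$ in measure.

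\section{The Local Geometry of a Random Metric}

We now prove the Proposition. In this section constants depend only on $d$, and $t,s$ are smoothing parameters.

\subsection{Coarse-Grained Norms}

Let $g_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. By (\ref{H}), $\int D(0,y)e^{-|y|}dy<\infty$ almost surely. So the smoothed distance functions $\varphi_p^t=g_t*D(\cdot,p)$ and their derivatives grow at most exponentially. Define
\begin{equation}
N_t(x,z)=\sup_{p\in\mathbb Q^d}|z\cdot\nabla\varphi_p^t(x)|\le|z|\int|\nabla g_t(a)|\,D(x-a,x)\,da ,
\label{N}
\end{equation}
where the bound uses $\int\nabla g_t=0$ and the triangle inequality. This is a seminorm in $z$, and
\begin{equation}
N_{t+s}\le g_s*N_t .
\label{sub}
\end{equation}

By (\ref{H}), any fixed point is almost surely a $D$-limit of rational points. Translating $\mathbb Q^d$ therefore does not change $N_t$, so $N_t$ is a homogeneous field. Also $|\varphi_p^t(y)-D(y,p)|\le E_t(y):=\int g_t(a)D(y-a,y)\,da$. Letting $p$ approach $y$, we get for almost every $y$ and all $z$
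\begin{equation}
D(y,y+z)\le\int_0^1N_t(y+\lambda z,z)\,d\lambda+E_t(y)+E_t(y+z),\qquad\av{E_t}\le C\sqrt t .
\label{DN}
\end{equation}

Let $\E$ denote the average over a standard Gaussian vector $Z\in\mathbb R^d$. To a seminorm $N$ we associate
\begin{equation}
A[N]=\E\big[\nabla N(Z)\otimes Z\big]=\E\big[N(Z)(Z\otimes Z-1)\big],\qquad\rho[N]=\tr A[N]=\E N(Z).
\end{equation}
The matrix $A$ is linear in $N$. It is symmetric and nonnegative, being the Gaussian average of the Hessian of a convex function. Since $N(z)\ge|b\cdot z|$ for some $b$ with $|b|=\max_{|e|=1}N(e)$, we have $N(z)\le C\rho|z|$. Integrating out $|Z|$ shows that
\begin{equation}
N'\le N\quad\Longrightarrow\quad|A[N]-A[N']|\le C\big(\rho[N]-\rho[N']\big).
\label{mono}
\end{equation}
We set $m(t)=\av{\rho[N_t]}$. It is bounded by (\ref{N}) and (\ref{H}), and nonincreasing by (\ref{sub}).

For $\rho>0$ let $P=A/\rho$, with eigenvalues $p_1\ge p_2\ge\cdots$, and let $\psi=1-|P|^2$, where $|P|$ is the Hilbert-Schmidt norm. Then
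\begin{equation}
1-p_1\le\psi\le2(d-1)p_2 .
\label{psi}
\end{equation}
Let $\hat n$ be a unit eigenvector for $p_1$, and let $\sigma$ be the maximum of $N$ over unit vectors orthogonal to $\hat n$. We claim that
\begin{equation}
\sigma\le C\rho\sqrt\psi ,
\label{sigma}
\end{equation}
so that a small $\psi$ means a sheet-like norm.

Split $Z=Z_\parallel+Z_\perp$ along $\hat n$. Convexity gives $Z_\perp\cdot\nabla N(Z)\ge N(Z)-N(Z_\parallel)$. The mean of $N(Z_\parallel+Z_\perp)$ and $N(Z_\parallel-Z_\perp)$ is at least $\max(N(Z_\parallel),N(Z_\perp))$. Hence
\[
\rho(1-p_1)=\E\big[Z_\perp\cdot\nabla N(Z)\big]\ge\E\big(N(Z_\perp)-N(Z_\parallel)\big)_+ .
\]
We have $N(Z_\perp)\ge2\sigma$ with probability at least $c$. Independently, $N(Z_\parallel)\le\sigma$ with probability at least $c\sigma/\rho$. The right side is thus at least $c\sigma^2/\rho$, which proves (\ref{sigma}).

\subsection{Approximate Geodesics}

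The decrease of $m$ measures the length saved by leaving straight lines. When it is small, $A$ is nearly a gradient. This is an approximate form of Hamel's condition for metrics with straight geodesics \cite{Hamel}. The use of such a defect across scales is familiar from quantitative differentiation \cite{CKN}.

Write $(\curl A)_{ijk}=\partial_iA_{jk}-\partial_jA_{ik}$. For $A=g_s*A[N_t]$ and $\rho=\tr A$ we will show
\begin{equation}
\av{\frac{|\curl A|^2}{\rho}}\le\frac Cs\big(m(t)-m(t+2s)\big).
\label{curl}
\end{equation}
If $\rho$ vanishes at one point then $A$ vanishes identically. Such realizations contribute nothing here or below.

Fix a realization and $\varepsilon>0$. For each $z$ choose $\varphi_z=\pm\varphi_p^t$, measurably and depending only on the direction of $z$, so that
\begin{equation}
z\cdot\nabla(g_{2s}*\varphi_z)(0)\ge N_{t+2s}(0,z)-\varepsilon|z| .
\label{choice}
\end{equation}
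Fix $y$, and abbreviate $N=N_t(y,\cdot)$ and $\rho_t(y)=\rho[N]$. The function $z'\mapsto N(z')-z'\cdot\nabla\varphi_z(y)$ is convex and nonnegative. Call its value at $z'=z$ the defect $\Omega(y,z)$. Convexity and nonnegativity give, for almost every $z$ and every vector $b$,
\[
\big|b\cdot\big(\nabla N(z)-\nabla\varphi_z(y)\big)\big|\le\big[N(z+b)+N(z-b)-2N(z)\big]+\Omega(y,z).
\]
Put $z=Z$, multiply by $|Z|$ and average.

The bracket is nonnegative. Bound $|Z|$ by $1+|Z|^2$ and move the second difference onto this smooth Gaussian weight. For $|b|\le1$ the bracket then contributes at most $C|b|^2\rho_t$. The defect is homogeneous in $z$, so it contributes $C\bar\Omega(y)$, where $\bar\Omega=\E\,\Omega(y,Z)\le2\rho_t$. Taking $b$ along each axis with $|b|^2=\bar\Omega/2\rho_t$, or $b\to0$ if $\bar\Omega=0$, we find
\[
\big|A[N_t](y)-\E[\nabla\varphi_Z(y)\otimes Z]\big|\le C\sqrt{\rho_t(y)\,\bar\Omega(y)} .
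\]
The subtracted matrix is curl free in $y$. By the Cauchy-Schwarz inequality and $|\nabla g_s|^2/g_s\le Cg_{2s}/s$,
\[
|\curl A(0)|^2\le C\Big(\int|\nabla g_s|\sqrt{\rho_t\bar\Omega}\Big)^2\le\frac Cs\,\rho(0)\int g_{2s}\bar\Omega .
\]
By (\ref{choice}) the last integral is at most $(g_{2s}*\rho_t)(0)-\rho[N_{t+2s}](0)+C\varepsilon$. Letting $\varepsilon\to0$ and averaging proves (\ref{curl}).

\subsection{Concentration on Sheets}

Set $t=\theta^2r^2$ and consider the seminorm
\[
\mathcal N=(g_{2r^2-t}*N_t)(0,\cdot).
\]
We will show that its quantities $\rho$ and $\psi$ satisfy
\begin{equation}
\av{\rho\,\psi\,1_{\rho>\Lambda_2}}\le C\mathcal E .
\label{sheet}
\end{equation}

First consider any smooth field of nonnegative matrices $A=\rho P$. We have $\curl A=\nabla\rho\wedge P+\rho\curl P$, where $(b\wedge P)_{ijk}=b_iP_{jk}-b_jP_{ik}$. Since $|b\wedge P|^2=2(|b|^2|P|^2-|Pb|^2)\ge2p_2^2|b|^2$, (\ref{psi}) gives
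\begin{equation}
\psi|\nabla\rho|\le C\big(|\curl A|+\rho|\nabla P|\big).
\label{wedge}
\end{equation}

Let $\kappa=(\log\Lambda_2/\Lambda_1)^{-1/2}\le1$. Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Define $\zeta$ and $h$ by
\[
\zeta(\rho)=\chi\Big(\kappa^2\log\frac\rho{\Lambda_1}\Big),\qquad
h''(\rho)=\frac1\rho\big(|\chi'|+|\chi''|\big)\Big(\kappa^2\log\frac\rho{\Lambda_1}\Big),\qquad h(0)=h'(0)=0 .
\]
Then $|\zeta'|$ and $\rho|\zeta''|$ are at most $\kappa^2h''$, while $h''\le C/\rho$ and $0\le h'\le C\kappa^{-2}$.

Let $\Phi_0(A)=\zeta(\rho)\rho\psi$ and $U(A)=\rho|P|^2=\rho-\rho\psi$. For a function $\Phi$ of the matrix $A$, write $\Phi''=\sum_i\nabla^2\Phi(A)[\partial_iA,\partial_iA]$. Direct differentiation gives $U''=2\rho|\nabla P|^2$ and
\[
\Phi_0''=-2\zeta\rho|\nabla P|^2+2\zeta'\sum_i\partial_i\rho\,\big(\psi\,\partial_i\rho-2\rho P:\partial_iP\big)+\rho\zeta''\psi|\nabla\rho|^2 .
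\]
Drop the first term, and use (\ref{wedge}) and Young's inequality:
\begin{align*}
\Phi_0''&\le C\kappa^2h''|\nabla\rho|\big(|\curl A|+\rho|\nabla P|\big)\\
&\le\kappa^3h''|\nabla\rho|^2+C_0\kappa\Big(\frac{|\curl A|^2}\rho+2\rho|\nabla P|^2\Big).
\end{align*}
The function $\Phi=\Phi_0-\kappa^3h(\rho)-C_0\kappa U$ therefore satisfies
\begin{equation}
\Phi''\le C_0\kappa\frac{|\curl A|^2}\rho,\qquad\Phi_0-C\kappa\rho\le\Phi\le\Phi_0 .
\label{bellman}
\end{equation}
It is also Lipschitz on the nonnegative matrices, with a constant depending only on $d$.

Under the heat flow $A=g_s*A[N_{t'}]$, homogeneity gives $\frac d{ds}\av\Phi=-\av{\Phi''}$. The integration by parts is legitimate because $|\nabla^2\Phi|\le C/\rho$ and $\av{|\nabla A|^2/\rho}\le C/s$.

Now let $t_i=2^ir^2$ and $A_i=g_{t_i}*A[N_{t_i}]$, and choose $I\ge0$ with $R^2/8<t_I\le R^2/4$. Run the heat flow from $A_i$ to $g_{3t_i}*A[N_{t_i}]$. By (\ref{curl}) and (\ref{bellman}), $\av\Phi$ decreases by at most $C(m(t_i)-m(7t_i))$. By (\ref{sub}) and (\ref{mono}), the result differs in mean from $A_{i+1}$ by at most $C(m(t_i)-m(t_{i+1}))$. Thus
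\[
\av{\Phi(A_i)}\le\av{\Phi(A_{i+1})}+C\big(m(t_i)-m(t_{i+3})\big).
\]
In the same way $A[\mathcal N]$ differs in mean from $A_0(0)$ by at most $C(m(t)-m(r^2))$. Summing, and using (\ref{bellman}) at both ends, we obtain
\[
\av{\rho\psi1_{\rho>\Lambda_2}}\le C\kappa+C\big(m(\theta^2r^2)-m(R^2)\big)+\av{\Phi_0(A_I)}.
\]

Finally, $\Phi_0(A_I)\le2(\tr A_I-\Lambda_1/2)_+$. In (\ref{N}), join $x-a$ to $x$ by at most $2+|a|/R$ steps of Euclidean length exactly $R$, which is possible for $d\ge2$. This bounds $\tr A_I$ by $C$ times an average of $D/R$ over pairs of points at distance $R$, with deterministic weights. Jensen's inequality gives $\av{\Phi_0(A_I)}\le C\Theta_R(\Lambda_1/C)$, and (\ref{sheet}) follows.

\subsection{The Flux on a Sheet}

Let $\rho$, $\sigma$ and $\hat n$ belong to $\mathcal N$, so that they are fixed once $\G$ is given. Let $B_r$ be the ball of radius $r$ about the origin. For $y\in B_{5r}$ and $t\le r^2/4$, the Gaussian kernels satisfy
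\[
g_t(y-a)\le Cr^d\,g_{2t}(y-a)\,g_{2r^2-t}(a).
\]
Together with $N_{2t}\le g_t*N_t$, this gives
\begin{equation}
\sup_{y\in B_{5r}}N_{2t}(y,z)\le C\theta^{-d}\mathcal N(z),\qquad r^{-d}\int_{B_{5r}}N_{2t}(y,z)\,dy\le C\mathcal N(z).
\label{kernel}
\end{equation}

Suppose first that $\rho\le\Lambda_2$. By (\ref{H}), (\ref{DN}) and the first bound in (\ref{kernel}), at almost every $y\in B_r$ we have
\[
X_r(e)\le\Lambda+\frac{E_{2t}(y)+E_{2t}(y+re)}r .
\]
Since $Y_r\le\int X_r(e)\,de$, this event contributes at most $C\theta$ to the mean of $(Y_r-X_r^\Lambda)_+$ over $B_r$ and over the ensemble.

On the other event we use incompressibility. Define
\[
\|f\|_B^3=r^{-d}\int_B\av{|f|^3}_\G dy,\quad\bar E=r^{-d}\int_{B_{5r}}E_{2t},\quad\alpha^3=r\rho+\bar E,\quad\alpha_\perp^3=r\sigma+\bar E .
\]
By (\ref{H}), (\ref{DN}) and the second bound in (\ref{kernel}), for $|z|,|w|\le2r$ with $w\perp\hat n$,
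\begin{equation}
\|\delta_zv\|_{B_{3r}}\le C\alpha,\qquad\|\delta_wv\|_{B_{3r}}\le C\alpha_\perp .
\label{incr}
\end{equation}

Let $\tilde v$ be $v$ mollified at scale $r$ in the directions orthogonal to $\hat n$ only. The second bound in (\ref{incr}) gives $\|v-\tilde v\|_{B_{2r}}\le C\alpha_\perp$ and $\|\nabla_\perp\tilde v\|_{B_{2r}}\le C\alpha_\perp/r$. As $\tilde v$ is divergence free, $\partial_{\hat n}(\hat n\cdot\tilde v)=-\nabla_\perp\cdot\tilde v$. The whole gradient of $\hat n\cdot\tilde v$ thus obeys the same bound, and so
\begin{equation}
\|\hat n\cdot\delta_{re}v\|_{B_r}\le C\alpha_\perp\qquad\text{for every unit vector }e .
\label{normal}
\end{equation}

Pair each direction $e$ with its mirror image $e^*=2(e\cdot\hat n)\hat n-e$. Put $u=\delta_{re}v(y)$ and $u^*=\delta_{re^*}v(y)$. From $u\cdot e+u^*\cdot e^*=(u-u^*)\cdot e+2(e\cdot\hat n)(\hat n\cdot u^*)$ we get, for both choices of $T$,
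\[
|T(u,e)+T(u^*,e^*)|\le C\big(|u|+|u^*|\big)^2\big(|u-u^*|+|\hat n\cdot u^*|\big).
\]
Here $u-u^*$ is an increment along $r(e-e^*)$, which is orthogonal to $\hat n$. The map $e\mapsto e^*$ preserves $de$. H\"older's inequality, (\ref{incr}) and (\ref{normal}) therefore give
\[
r^{-d}\int_{B_r}Y_r\,dy\le\frac{C\alpha^2\alpha_\perp}r .
\]
Average this over the event $\rho>\Lambda_2$. We have $\av\rho\le C$ and $\av{\bar E}\le C\theta r$. By (\ref{sigma}), (\ref{sheet}) and the Cauchy-Schwarz inequality, $\av{\sigma1_{\rho>\Lambda_2}}\le C\mathcal E^{1/2}$. One more use of H\"older's inequality bounds the average by $C(\theta+\mathcal E^{1/2})^{1/3}$.

Adding the two events and using homogeneity proves (\ref{master}). \qed

\section{Discussion}

The KPZ formula can be obtained exactly, in any dimension, from a velocity field that obeys Kolmogorov scaling in a random metric. That mechanism cannot also sustain an incompressible cascade with $\bar S_3=O(r)$. The obstruction comes from the triangle inequality and from $\nabla\cdot v=0$, and it does not depend on the law of the metric.

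These results concern the dressing as a change of distance, in the sense of (\ref{dress}). They do not exclude (\ref{KPZ}) as a description of measured exponents, nor an operator dressing \cite{Oz} that is not tied to a distance function. They also leave refined similarity intact, because $r$ times the locally averaged dissipation need not be comparable to a metric. The fields of Theorems 1 and 3(ii) are kinematic. They are not ergodic, and we do not claim that they solve the Navier-Stokes equations.

Within the metric dressing, the only way to keep both $\gamma>0$ and a finite flux is for $\bar S_3/|S_3|$ to grow without bound with the Reynolds number. This can be tested against data. We have shown that the slowest possible growth lies between the powers $1/18$ and $1$ of $\log(L/\eta)$. The optimal power remains open.

\end{document}
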